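\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A Short Proof of the Expansions at the Soft Edge]{A Short Proof of the Asymptotic Expansions of the Gaussian and Laguerre Unitary Ensembles at the Soft Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Gaussian and Laguerre unitary ensembles, the distribution of the rescaled largest eigenvalue has an asymptotic expansion in powers of a parameter $h\asymp n^{-2/3}$, resp. $h\asymp\min(n,p)^{-2/3}$. This is a theorem of Bornemann, who also found that the correction terms are linear combinations of derivatives of the Tracy--Widom distribution with polynomial coefficients. We give a short and elementary proof. The terms of the Fredholm series are written as contour integrals that are smooth even functions of $h^{1/2}$, so that the expansion follows from Taylor's theorem. An integration by parts in the same integrals gives the form of the corrections, and a recursion by which the first three can be computed by hand. The argument works to all orders and uniformly in the ratio $p/n$.
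\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and notation}
We use the normalizations of \cite{B1}. The Gaussian unitary ensemble (GUE) consists of the $n\times n$ Hermitian matrices $H$ with density proportional to $e^{-\operatorname{tr}H^2}$, and $E_2(n;x)$ is the distribution function of its largest eigenvalue.

In the Laguerre case, both parameters are allowed to be real. With Whittaker's function $W_{\kappa,\mu}$ and $n!=\Gamma(n+1)$, let
\[
\phi_{n,p}(x):=\frac{W_{(n+p+1)/2,\,(p-n)/2}(x)}{\sqrt{n!\,p!\,x}}\qquad(n,p>-1,\ x>0).
\]
Since $W_{\kappa,\mu}=W_{\kappa,-\mu}$ \cite[Eq.~(13.14.31)]{NIST}, we have $\phi_{n,p}=\phi_{p,n}$. For $n,p>0$ put\footnote{Determinants are evaluated by their Fredholm series, $\det(I-K)|_{L^2(x,\infty)}=\sum_{N\ge0}\frac{(-1)^N}{N!}\int_{(x,\infty)^N}\det K(x_i,x_j)$.}
\begin{equation}\label{eq:K}
\begin{aligned}
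K_{n,p}(x,y)&:=\sqrt{np}\;\frac{\phi_{n,p}(x)\phi_{n-1,p-1}(y)-\phi_{n-1,p-1}(x)\phi_{n,p}(y)}{x-y},\\
E_2(n,p;x)&:=\det(I-K_{n,p})\big|_{L^2(x,\infty)}.
\end{aligned}
\end{equation}
If $n$ is an integer and $p>n-1$, then $K_{n,p}$ is the Christoffel--Darboux kernel of the Laguerre unitary ensemble (LUE) with weight $x^{p-n}e^{-x}$, and $E_2(n,p;x)$ is the distribution function of its largest eigenvalue. If $p$ is an integer too, this ensemble is the spectrum of the Wishart matrix $YY^*$, where $Y$ is an $n\times p$ matrix of independent centered complex normals with $\mathbb E|Y_{jk}|^2=1$; see \cite[Chaps.~3, 5, 9]{Fbook}.

The scaling and expansion parameters are, for the GUE,
\begin{equation}\label{eq:parG}
\mu=\sqrt{2n},\qquad \sigma=2^{-1/2}n^{-1/6},\qquad h=\tfrac14n^{-2/3},\qquad \tau=0,
\end{equation}
and for the LUE, writing $\rho=n^{-1/2}+p^{-1/2}$,
\begin{equation}\label{eq:parL}
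\mu=(\sqrt n+\sqrt p)^2,\qquad \sigma=(\sqrt n+\sqrt p)\rho^{1/3},\qquad h=\tfrac14\rho^{4/3},\qquad \tau=\frac{4\sqrt{np}}{(\sqrt n+\sqrt p)^2}\in(0,1].
\end{equation}
The limit law is the Tracy--Widom distribution
\[
F_2(t)=\det(I-K_{\Ai})\big|_{L^2(t,\infty)},\qquad K_{\Ai}(x,y)=\int_0^\infty\Ai(x+s)\Ai(y+s)\,ds.
\]

\subsection{Prior work}
The limit law goes back to Forrester \cite{F93}, Tracy and Widom \cite{TW} and, for $p$ proportional to $n$, Johansson \cite{Jo}. The rate $O(h)$ is due to El Karoui \cite{EK} and to Johnstone and Ma \cite{JM}. The first correction was studied by Choup \cite{Ch} and by Forrester and Trinh \cite{FT}.

Bornemann \cite[Theorems~2.1 and~3.1]{B1} established the expansion with $m\le10$ correction terms, assuming in the Laguerre case that $\tau$ stays away from zero. He expressed the corrections by derivatives of $F_2$ and displayed the first three. His proof expands the Hermite and Laguerre functions by turning point analysis, and checks by computer algebra that the resulting kernel corrections have finite rank. It then lifts the expansion to the determinant by the trace class estimates of \cite{B0}. Finally, the terms are simplified by an algorithm that rests on Painlev\'e~II and on work of Shinault and Tracy \cite{ST}.

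Liu, Mao and Zhang \cite{LMZ} replaced the first two of these steps by a Riemann--Hilbert analysis. This gives the existence of the expansion to all orders for the GUE, and indeed for one-cut regular polynomial potentials; the first correction is expressed there by derivatives of $F_2$. Alexander and Bornemann \cite{AB} turned the last step into a general rewriting algorithm. The representation by derivatives still has to be verified there order by order, and a general proof is listed as an open problem in \cite[\S2]{B3}.

\subsection{The new findings of the paper}
We give a self-contained proof of both theorems of Bornemann, including the tail bound, the differentiability and the explicit terms. It needs no asymptotics of orthogonal polynomials, no Riemann--Hilbert problem, no operator estimates and no Painlev\'e theory. It also yields more than the original statements:
\begin{itemize}
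\item there is no bound on the number $m$ of terms;
\item the expansion is uniform in $0\le\tau\le1$, as conjectured in \cite[Remark~3.1]{B1};
\item for every $j$, the $j$-th term is a combination of $F_2',\dots,F_2^{(2j)}$ over $\Q[t,\tau]$.
\end{itemize}
The orthogonal and symplectic ensembles, which \cite{B1} treats under unproved hypotheses, are not considered here.

\subsection{Proof strategy}
Up to conjugation, the rescaled kernel is \emph{exactly} the double contour integral of the Airy kernel, with the cubic $z^3/3$ replaced by
\[
\int_0^z\frac{u^2\,du}{1-2\gamma\eps u-\tau\eps^2u^2},\qquad \eps=h^{1/2},\quad \gamma^2=1-\tau.
\]
One fixed contour serves for all small $\eps$, of either sign, and for all $\tau$. The Fredholm series is therefore a smooth function of $\eps$, and a reflection of the contour shows that it is even. Its Taylor expansion is the expansion we want.

The Taylor coefficients are integrals of polynomials in the power sums $P_1,P_2,\dots$ of the integration variables. Integration by parts eliminates every $P_l$ with $l\ge2$, and a factor $P_1$ acts as $d/dt$. This is why only derivatives of $F_2$ occur.

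\section{Expansion at the soft edge of the GUE and the LUE}

\begin{theorem}\label{thm}
There are polynomials $c_{jk}\in\Q[t,\tau]$ with the following property. Let $E(x)$ be either $E_2(n;x)$ with the parameters \eqref{eq:parG}, or $E_2(n,p;x)$ with real $n,p>0$ and the parameters \eqref{eq:parL}. Then, for each fixed integer $m\ge0$ and each fixed $t_0\in\R$,
\begin{gather}
E(\mu+\sigma t)=F_2(t)+\sum_{j=1}^mE_{2,j;\tau}(t)\,h^j+h^{m+1}\,O(e^{-2t}),\label{eq:main}\\
E_{2,j;\tau}(t)=\sum_{k=1}^{2j}c_{jk}(t,\tau)\,F_2^{(k)}(t),\label{eq:form}
\end{gather}
uniformly for $t\ge t_0$ and $0\le\tau\le1$ as $h\to0^+$. Each $t$-derivative of the remainder obeys a bound of the same form. For $j\le3$ the coefficients are
\begin{equation}\label{eq:explicit}
\begin{aligned}
c_{11}&=-\tfrac{2\tau-1}{5}t^2,\qquad c_{12}=\tfrac{\tau-3}{10},\\[2mm]
c_{21}&=\tfrac{\tau^2+94\tau-141}{350}+\tfrac{43\tau^2-18\tau-8}{175}t^3,\qquad
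c_{22}=-\tfrac{4\tau^2+26\tau-39}{175}t+\tfrac{(2\tau-1)^2}{50}t^4,\\
c_{23}&=-\tfrac{(\tau-3)(2\tau-1)}{50}t^2,\qquad c_{24}=\tfrac{(\tau-3)^2}{200},\\[2mm]
c_{31}&=-\tfrac{2(4\tau^3-161\tau^2+1108\tau-1108)}{7875}t-\tfrac{1384\tau^3-551\tau^2-212\tau-148}{7875}t^4,\\
c_{32}&=\tfrac{12\tau^3-77\tau^2+328\tau-265}{1050}t^2-\tfrac{(2\tau-1)(43\tau^2-18\tau-8)}{875}t^5,\\
c_{33}&=\tfrac{61\tau^3+1351\tau^2-10403\tau+10403}{31500}+\tfrac{59\tau^3-51\tau^2-162\tau+102}{1750}t^3-\tfrac{(2\tau-1)^3}{750}t^6,\\
c_{34}&=-\tfrac{(\tau-3)(4\tau^2+26\tau-39)}{1750}t+\tfrac{(\tau-3)(2\tau-1)^2}{500}t^4,\\
c_{35}&=-\tfrac{(\tau-3)^2(2\tau-1)}{1000}t^2,\qquad c_{36}=\tfrac{(\tau-3)^3}{6000}.
\end{aligned}
\end{equation}
\end{theorem}

We prove \eqref{eq:main} in Sections~\ref{s:contour}--\ref{s:general} and \eqref{eq:form} in Section~\ref{s:form}. The arithmetic that leads to \eqref{eq:explicit} is written out in Appendix~\ref{app}. The sources of the method are discussed in Section~\ref{s:comments}.

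\subsection{A contour estimate}\label{s:contour}
Fix $t_0$ and put $M=1+|t_0|$ and $\eps_0=1/(5\sqrt M)$. For real $\eps,\gamma$ with $|\eps|\le\eps_0$ and $|\gamma|\le1$, let
\[
\tau=1-\gamma^2,\qquad a=(1+\gamma)\eps,\qquad b=(1-\gamma)\eps,
\]
\[
Q(z)=(1-az)(1+bz)=1-2\gamma\eps z-\tau\eps^2z^2,\qquad f(z)=\int_0^z\frac{u^2\,du}{Q(u)},
\]
where the integral is taken along the straight segment. We will repeatedly use the following symmetry:
\begin{equation}\label{eq:sym}
\text{replacing $\eps$ by $-\eps$, or exchanging $a$ and $b$, turns $f(z)$ into $-f(-z)$.}
\end{equation}
Let $\CC=\{\max(1,|y|)+\ii y: y\in\R\}$. This contour consists of the segment $[1-\ii,1+\ii]$ and two rays of argument $\pm\pi/4$. Both $\CC$ and $-\CC$ are oriented upwards. Note that $\Re(z-w)\ge2$ for $z\in\CC$ and $w\in-\CC$.

\begin{lemma}\label{lem:est}
For all $j,k\ge0$ there is a constant $C$, depending only on $j,k,t_0$, such that
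\[
\big|\partial_\eps^j\partial_t^k\,e^{f(z)-tz}\big|\le Ce^{-t}e^{-|z|/2}\qquad(z\in\CC,\ t\ge t_0).
\]
The same bound holds for $e^{-f(w)+tw}$ with $w\in-\CC$.
\end{lemma}

\begin{proof}
On a segment from $0$ to a point of $\CC$ we have $|\Re u|\le\max(1,|\Im u|)$. Since $a,b$ are real and of modulus at most $1/2$, both factors of $Q(u)$ have modulus at least $1/2$ there. Hence $f$ and each of its $\eps$-derivatives are bounded on $\CC$ by a polynomial in $|z|$, uniformly in $\eps,\gamma$.

On the rays $z=re^{\pm\ii\pi/4}$ we have
\[
\Re\big(e^{\pm3\ii\pi/4}\,\overline{Q(z)}\big)=-\frac{1+\tau\eps^2r^2}{\sqrt2},\qquad
|Q(z)|^2\le2(1+\tau\eps^2r^2)^2+8\eps^2r^2\le2(1+\tau\eps^2r^2)(1+5\eps^2r^2).
\]
Therefore
\[
\frac{d}{dr}\Re f(z)=-\frac{r^2(1+\tau\eps^2r^2)}{\sqrt2\,|Q(z)|^2}\le-\frac{1}{3(r^{-2}+5\eps^2)}.
\]
The right side is negative, and for $r\ge1/\eps_0$ it is at most $-1/(18\eps_0^2)\le-M$. Thus $|e^{f(z)}|\le Ce^{-M|z|}$ on $\CC$. Also $|e^{-tz}|\le e^{-t}e^{|t_0||z|}$, because $0\le\Re z-1\le|z|$. So $|e^{f(z)-tz}|\le Ce^{-t}e^{-|z|}$, and differentiation only adds factors of polynomial growth in $|z|$. The claim for $-\CC$ follows from \eqref{eq:sym}.
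\end{proof}

\subsection{Kernel representation}
For $x,y\ge t_0$ we define
\begin{equation}\label{eq:L}
L(x,y):=\frac1{(2\pi\ii)^2}\int_{\CC}dz\int_{-\CC}dw\;\frac{e^{f(z)-xz-f(w)+yw}}{z-w}.
\end{equation}
If $\eps=0$, then $f(z)=z^3/3$. In this case $L=K_{\Ai}$, as one sees from $\Ai(x)=\frac1{2\pi\ii}\int_\CC e^{z^3/3-xz}dz$ and $1/(z-w)=\int_0^\infty e^{-s(z-w)}ds$.

\begin{lemma}\label{lem:kernel}
Let $n,p>0$ be real, with parameters \eqref{eq:parL} such that $h\le\eps_0^2$. Choose
\begin{equation}\label{eq:choice}
\eps=h^{1/2},\qquad \gamma=\frac{\sqrt p-\sqrt n}{\sqrt p+\sqrt n},
\end{equation}
so that the two meanings of $\tau$ agree. Then there is a positive function $g$ with
\[
L(x,y)=\frac{g(x)}{g(y)}\,\sigma K_{n,p}(\mu+\sigma x,\mu+\sigma y)\qquad(x,y\ge t_0).
\]
\end{lemma}

\begin{proof}
We have $a=n^{-1/2}\rho^{-1/3}$ and $b=p^{-1/2}\rho^{-1/3}$, whence
\[
na^2=pb^2=\frac1{a+b},\qquad \sigma=\frac1a+\frac1b,\qquad \mu=\frac\sigma{ab}.
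\]
Partial fractions give
\[
f'(z)=\frac{na}{1-az}+\frac{pb}{1+bz}-\frac1{ab},\qquad e^{f(z)}=\frac{(1+bz)^p}{(1-az)^n}\,e^{-z/(ab)}.
\]
Applying $\partial_z+\partial_w$ to the integrand of \eqref{eq:L} multiplies it by $f'(z)-f'(w)-(x-y)$, and the result integrates to zero. Hence
\begin{equation}\label{eq:CD}
(x-y)L(x,y)=\frac1{a+b}\iint\left(\frac1{(1-az)(1-aw)}-\frac1{(1+bz)(1+bw)}\right)e^{f(z)-xz-f(w)+yw}\,\frac{dz\,dw}{(2\pi\ii)^2}.
\end{equation}

The variables are now separated, and it remains to identify four single integrals. Write $\hat x=\mu+\sigma x$, which is positive because $1/(ab)\ge\eps_0^{-2}>|t_0|$. Whittaker's loop integral \cite[\S16.12]{WW}, with $\hat x(v-\frac12)$ substituted for its variable, states that for $n,p>-1$
\begin{equation}\label{eq:Whit}
\frac1{2\pi\ii}\int\frac{(\frac12+v)^p}{(\frac12-v)^{n+1}}\,e^{-\hat xv}\,dv=\sqrt{\frac{p!}{n!}}\;\hat x^{(n-p)/2}\,\phi_{n,p}(\hat x).
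\end{equation}
Here the powers are principal, and the path crosses the real axis once, upwards, between $-\frac12$ and $\frac12$. Its two ends go to infinity in directions with positive real part. The substitution $v=\gamma/2+z/\sigma$ maps $\CC$ to such a path, and
\[
1-az=a\sigma(\tfrac12-v),\qquad 1+bz=b\sigma(\tfrac12+v),\qquad \Big(x+\frac1{ab}\Big)z=\hat x\Big(v-\frac\gamma2\Big).
\]
We put
\[
g(x):=\frac{(b\sigma)^p}{(a\sigma)^n}\sqrt{\frac{p!}{n!}}\;\hat x^{(n-p)/2}e^{\gamma\hat x/2}
\]
and apply \eqref{eq:Whit} to $(n,p)$ and to $(n-1,p-1)$. Since $\sqrt{n/p}=b/a$, we obtain
\[
\int_\CC\frac{e^{f(z)-xz}}{1-az}\frac{dz}{2\pi\ii}=\frac{g(x)}a\,\phi_{n,p}(\hat x),\qquad
\int_\CC\frac{e^{f(z)-xz}}{1+bz}\frac{dz}{2\pi\ii}=\frac{g(x)}a\,\phi_{n-1,p-1}(\hat x).
\]
Exchanging $n$ and $p$ exchanges $a$ and $b$, turns $g$ into $1/g$, and preserves $\hat x$ and $\phi_{n,p}$. By \eqref{eq:sym} and the substitution $w=-z$, the last two formulas become
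\[
\int_{-\CC}\frac{e^{-f(w)+yw}}{1+bw}\frac{dw}{2\pi\ii}=\frac{\phi_{n,p}(\hat y)}{b\,g(y)},\qquad
\int_{-\CC}\frac{e^{-f(w)+yw}}{1-aw}\frac{dw}{2\pi\ii}=\frac{\phi_{n-1,p-1}(\hat y)}{b\,g(y)}.
\]
Insert these four formulas into \eqref{eq:CD}, use $1/(ab(a+b))=\sqrt{np}$, and compare with \eqref{eq:K}.
\end{proof}

\subsection{Proof of the general form of the expansion}\label{s:general}
We write the Fredholm series of $L$ on $(t,\infty)$ as
\[
Z(t,\eps,\gamma)=1+\sum_{N\ge1}(-1)^NZ_N,\qquad Z_N=\frac1{N!}\int_{(t,\infty)^N}\det_{i,j=1}^NL(x_i,x_j)\,dx.
\]

\begin{lemma}\label{lem:Z}
For $t\ge t_0$ we have
\begin{equation}\label{eq:ZN}
Z_N=\frac1{N!^2}\int_{\CC^N\times(-\CC)^N}\left(\det_{i,j=1}^N\frac1{z_i-w_j}\right)^{\!2}\;\prod_{i=1}^Ne^{f(z_i)-tz_i-f(w_i)+tw_i}\,\frac{dz_i\,dw_i}{(2\pi\ii)^2}.
\end{equation}
Each $Z_N$ is even in $\eps$. The function $Z$ is continuous in $(t,\eps,\gamma)$ and smooth in $(t,\eps)$, its series may be differentiated termwise, and
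\[
\partial_\eps^j\partial_t^k(Z-1)=O(e^{-2t})
\]
for all $j,k\geq 0$, uniformly for $t\ge t_0$, $|\eps|\le\eps_0$ and $|\gamma|\le1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:est}, all the integrals below converge absolutely. In the term $\prod_iL(x_i,x_{\pi(i)})$ of the determinant, call the integration variables of the $i$-th factor $z_i$ and $w_{\pi(i)}$. Summing over the permutations $\pi$ gives
\[
\det L(x_i,x_j)=\int\det\Big(\frac1{z_i-w_j}\Big)\prod_ie^{f(z_i)-f(w_i)-x_i(z_i-w_i)}\,\frac{dz_i\,dw_i}{(2\pi\ii)^2}.
\]
Integration over $x_i>t$ replaces each $x_i$ by $t$ and creates the factor $\prod_i(z_i-w_i)^{-1}$. The rest of the integrand is antisymmetric in $w_1,\dots,w_N$. So this factor may be replaced by its antisymmetrization, which is $\frac1{N!}\det\big(1/(z_i-w_j)\big)$. This proves \eqref{eq:ZN}.

By \eqref{eq:sym}, the substitution $(z,w)\mapsto(-w,-z)$ in \eqref{eq:ZN} has the effect of changing the sign of $\eps$. Hence $Z_N$ is even.

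Since $|z_i-w_j|\ge2$, Hadamard's inequality bounds the squared determinant by $(N/4)^N\le N!$. Applying $\partial_\eps^j\partial_t^k$ to the product of the $2N$ exponentials gives $(2N)^{j+k}$ terms, and Lemma~\ref{lem:est} applies to each factor of each term. Thus
\[
|\partial_\eps^j\partial_t^kZ_N|\le\frac{(2N)^{j+k}}{N!}\,(Ce^{-t})^{2N}
\]
with $C=C(j,k,t_0)$. For $t\ge t_0$, the sum of these bounds over $N\ge1$ is $O(e^{-2t})$. Continuity and termwise differentiability follow by dominated convergence.
\end{proof}

Conjugation by $g$ does not change the terms of a Fredholm series. So Lemma~\ref{lem:kernel} shows that
\begin{equation}\label{eq:EZ}
E(\mu+\sigma t)=Z(t,h^{1/2},\gamma)\qquad(t\ge t_0,\ h<\eps_0^2)
\end{equation}
for the LUE, with $\gamma$ as in \eqref{eq:choice}.

For the GUE, \eqref{eq:EZ} holds with $\gamma=1$. To see this, fix $n$ and let $p\to\infty$ through the integers. The matrix $YY^*$ is a sum of $p$ independent copies of a rank one matrix with mean $I$, and by the central limit theorem $(YY^*-pI)/\sqrt{2p}$ converges in law to the GUE. The quantities $(\mu-p)/\sqrt{2p}$, $\sigma/\sqrt{2p}$ and $h$ formed from \eqref{eq:parL} tend to the values $\mu$, $\sigma$ and $h$ of \eqref{eq:parG}, while $\gamma\to1$. As $E_2(n;\cdot)$ and $Z$ are continuous, we can pass to the limit on both sides of \eqref{eq:EZ}.

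Now apply Taylor's theorem at $\eps=0$, with remainder of order $2m+2$, to the even function $\eps\mapsto\partial_t^kZ$. Since $Z(t,0,\gamma)=F_2(t)$, Lemma~\ref{lem:Z} gives \eqref{eq:main} and all of its $t$-derivatives, with the coefficients
\begin{equation}\label{eq:coef}
E_{2,j;\tau}(t)=\frac1{(2j)!}\,\partial_\eps^{2j}Z(t,0,\gamma).
\end{equation}
That they depend on $\gamma$ only through $\tau$ will be seen next.

\subsection{Functional form of the expansion terms}\label{s:form}
Fix $N\ge1$ and consider the power sums
\[
P_l:=\sum_{i=1}^N(w_i^l-z_i^l),\qquad\text{so that }P_0=0.
\]
Define $\eta_l$ by $1/(1-2\gamma u-\tau u^2)=\sum_{l\ge0}\eta_lu^l$. For small $\eps$, the total exponent in \eqref{eq:ZN} is
\[
tP_1-\frac{P_3}3-\sum_{l\ge4}\frac{\eta_{l-3}\,\eps^{l-3}}{l}\,P_l.
\]
For a polynomial $X$ in $P_1,P_2,\dots$, let $\langle X\rangle$ denote the integral \eqref{eq:ZN} at $\eps=0$ with $X$ inserted as a factor. We write $\Phi_N(t):=\langle1\rangle$, so that
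\begin{equation}\label{eq:P1}
F_2=1+\sum_{N\ge1}(-1)^N\Phi_N,\qquad \langle P_1X\rangle=\frac d{dt}\langle X\rangle .
\end{equation}
The Taylor coefficient of $\eps^{2j}$ in $Z_N$ is $\langle X_j\rangle$, where
\begin{equation}\label{eq:Xj}
X_j:=\text{the coefficient of $\eps^{2j}$ in }\exp\bigg(-\sum_{l\ge4}\frac{\eta_{l-3}\,\eps^{l-3}}{l}\,P_l\bigg).
\end{equation}
As a polynomial in $\gamma$, $\eta_l$ has the parity of $l$. Hence the coefficients of $X_j$ lie in $\Q[\gamma^2]=\Q[\tau]$.

\begin{lemma}[Loop equations]\label{lem:loop}
For every $k\ge0$ and every polynomial $X$ in $P_1,P_2,\dots$,
\begin{equation}\label{eq:loop}
\langle P_{k+2}X\rangle=t\,\langle P_kX\rangle+\sum_{l\ge1}l\,\Big\langle P_{k+l-1}\frac{\partial X}{\partial P_l}\Big\rangle+\sum_{\lambda+\nu=k-1}\langle P_\lambda P_\nu X\rangle,
\end{equation}
where $\lambda,\nu\ge0$ and all terms that contain $P_0$ vanish.
\end{lemma}

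\begin{proof}
List the variables as $u_1,\dots,u_{2N}$, and put $q_i=1$ if $u_i$ is a $w$ and $q_i=-1$ if it is a $z$. Then $P_l=\sum_iq_iu_i^l$. By Cauchy's determinant formula, the integrand of $\langle1\rangle$ is a constant multiple of
\[
V=e^{tP_1-P_3/3}\prod_{i<j}(u_i-u_j)^{2q_iq_j}.
\]
This function is holomorphic near the contours and decays exponentially along them. So the integral of $\sum_i\partial_{u_i}(u_i^kXV)$ is zero. The derivatives of the factors $u_i^k$ and of the product over $i<j$ multiply $XV$ by
\[
\sum_iku_i^{k-1}+\sum_{i\ne j}q_iq_j\frac{u_i^k-u_j^k}{u_i-u_j}=\sum_{i,j}q_iq_j\sum_{\lambda+\nu=k-1}u_i^\lambda u_j^\nu=\sum_{\lambda+\nu=k-1}P_\lambda P_\nu.
\]
Because $\sum_iu_i^k\partial_{u_i}P_l=lP_{k+l-1}$, the exponential contributes $(tP_k-P_{k+2})XV$, and $X$ contributes the middle term of \eqref{eq:loop}.
\end{proof}

Put $d(l)=\max(1,l-3)$. For a monomial $P_{l_1}\cdots P_{l_r}$ with all $l_i\ge1$, call $\sum l_i$ its \emph{size} and $\sum d(l_i)$ its \emph{order}.

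\begin{lemma}\label{lem:red}
For each nonconstant monomial $X$ of order $r$ there are $b_1,\dots,b_r\in\mathbb Z[t]$, independent of $N$, such that $\langle X\rangle=\sum_{k=1}^rb_k\Phi_N^{(k)}$.
\end{lemma}

\begin{proof}
We use induction on the size. If $X=P_1^r$, then $\langle X\rangle=\Phi_N^{(r)}$ by \eqref{eq:P1}. Any other monomial contains some $P_{k+2}$ with $k\ge0$, and so it occurs on the left of \eqref{eq:loop}. The nonzero monomials on the right are nonconstant and have smaller size. Their order is at most $r$, because
\[
d(k)\le d(k+2),\qquad d(k+l-1)\le d(k+2)+d(l),\qquad d(\lambda)+d(\nu)\le\lambda+\nu=k-1\le d(k+2).
\]
The induction hypothesis therefore applies to each of them.
\end{proof}

Every monomial of $X_j$ has order $2j$. By Lemma~\ref{lem:red} there are $c_{jk}\in\Q[t,\tau]$, independent of $N$, with $\langle X_j\rangle=\sum_{k=1}^{2j}c_{jk}\Phi_N^{(k)}$. Multiply by $(-1)^N$ and sum over $N\ge1$. In view of \eqref{eq:coef} and \eqref{eq:P1}, the result is \eqref{eq:form}. Running the recursion \eqref{eq:loop} on $X_1,X_2,X_3$, as is done in Appendix~\ref{app}, gives \eqref{eq:explicit}. This completes the proof of Theorem~\ref{thm}.\qed

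\begin{remark}
The argument treats each $N$ separately, so $(-1)^N$ may be replaced by $(-\xi)^N$ with $0\le\xi\le1$. This extends the expansion of the generating functions $\det(I-\xi K)$ in \cite[Theorem~2.1]{B3} to all orders, and it explains why the polynomials $c_{jk}$ do not depend on $\xi$.
\end{remark}

\subsection{Comments on prior work}\label{s:comments}

\subsubsection{The statement}
The scaling parameters, the form \eqref{eq:form} and the polynomials \eqref{eq:explicit} were found by Bornemann \cite{B1}. The extension to real $n,p$ and the view of the GUE as the case $\tau=0$ are also his. None of the results of that paper is used above. The central limit theorem for Wishart matrices is classical; in \cite[Remark~3.1 and Appendix~B]{B1} it serves as a consistency check. For the level density, expansions based on differential equations are given in \cite{FRS}.

\subsubsection{The contour integrals}
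Double contour integrals are a standard tool for proving edge limit laws; for Wishart matrices see Baik, Ben Arous and P\'ech\'e \cite{BBP}. The integration by parts \eqref{eq:CD}, the passage to a squared Cauchy determinant and the use of Hadamard's inequality are familiar devices as well.

\subsubsection{The loop equations}
The integral \eqref{eq:ZN} has the form of a supermatrix eigenvalue integral of size $(N|N)$. It is known that such integrals obey the loop equations of an ordinary matrix model, here one of size $N-N=0$; see Yost \cite{Yo} and Desrosiers and Eynard \cite{DE}. Loop equations are used to reduce moments to a smaller family in \cite{Ey}. Virasoro constraints for the Airy kernel determinant, with respect to a different deformation, were obtained by Adler, Shiota and van Moerbeke \cite{ASvM}. To our knowledge, it has not been noticed before that these tools give the expansion at the soft edge together with its form \eqref{eq:form}.

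\appendix

\section{Computation of the first three expansion terms}\label{app}

The recursion \eqref{eq:loop} can be applied to $X_1,X_2,X_3$ directly. Passing from moments to cumulants makes the calculation short enough to print.

\subsection{The recursion for the cumulants}
We encode the operator $\sum_kb_k(t)(d/dt)^k$ by its symbol $\sum_kb_k(t)D^k$, a polynomial in the commuting variables $t$ and $D$. By Lemma~\ref{lem:red}, each polynomial $X$ has a symbol $R(X)$ whose operator maps $\Phi_N$ to $\langle X\rangle$ for all $N\ge1$.

This symbol is unique. Indeed, $K_{\Ai}(x_i,x_j)$ is the Gram matrix of the functions $\Ai(x_i+\cdot)$. For distinct $x_i$ they are linearly independent, since they decay at different rates. A Gram determinant is at most its last diagonal entry times the complementary minor, so $0<\Phi_{N+1}\le\Phi_1\Phi_N$. As $\Phi_1\to0$ for $t\to\infty$, the $\Phi_N$ are linearly independent on every half-line $(T,\infty)$. Hence no nonzero differential operator with polynomial coefficients annihilates all of them.

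By uniqueness, $R$ is linear, $R(1)=1$, and \eqref{eq:loop} holds with $R$ in place of $\langle\cdot\rangle$. Likewise \eqref{eq:P1} gives $R(P_1X)=(D+\partial_t)R(X)$. Define a formal power series in $s_1,s_2,\dots$ by
\[
G:=\log R\Big(\exp\sum_{l\ge1}s_lP_l\Big).
\]
With $\partial_l=\partial/\partial s_l$ and $\partial_0=0$, these relations read $\partial_1G=D+\partial_tG$ and
\[
\partial_{k+2}G=t\,\partial_kG+\sum_{l\ge1}l\,s_l\,\partial_{k+l-1}G+\sum_{\lambda+\nu=k-1}\big(\partial_\lambda\partial_\nu G+\partial_\lambda G\,\partial_\nu G\big).
\]
For a list $\Lambda=(l_1,\dots,l_r)$ let $[\Lambda]:=\partial_{l_1}\cdots\partial_{l_r}G|_{s=0}$. Brackets that contain a $0$ vanish, and differentiation at $s=0$ gives
\begin{equation}\label{eq:rec}
[k+2,\Lambda]=t[k,\Lambda]+\sum_{l\in\Lambda}l\,[k+l-1,\Lambda\setminus l]+\sum_{\lambda+\nu=k-1}\Big([\lambda,\nu,\Lambda]+\sum_{I\sqcup J=\Lambda}[\lambda,I]\,[\nu,J]\Big).
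\end{equation}
Here repeated entries of $\Lambda$ are treated as distinct. We have $[1]=D$, $[2]=[4]=0$ and $[3]=tD$. For nonempty $\Lambda$ with sum $|\Lambda|$, the entries $1,2,3,4$ are removed by the rules
\begin{equation}\label{eq:rules}
\begin{aligned}
{}[1,\Lambda]&=\partial_t[\Lambda],&[2,\Lambda]&=\sum_{l\in\Lambda}l\,[l-1,\Lambda\setminus l],\\
[3,\Lambda]&=(t\partial_t+|\Lambda|)[\Lambda],\qquad&[4,\Lambda]&=\sum_{l\in\Lambda}l\,\big(t[l-1,\Lambda\setminus l]+[l+1,\Lambda\setminus l]\big).
\end{aligned}
\end{equation}

Now set $s_1=s_2=s_3=0$ and $s_l=-\eta_{l-3}\eps^{l-3}/l$ for $l\ge4$, as in \eqref{eq:Xj}. The odd powers of $\eps$ drop out of $e^G$, by the evenness of all $Z_N$ and the uniqueness of symbols. Thus
\begin{equation}\label{eq:exp}
1+\sum_{j\ge1}h^j\sum_{k=1}^{2j}c_{jk}D^k=\exp\sum_{j\ge1}h^jG_j,\qquad G_j=\sum_\Lambda\omega_\Lambda\,[\Lambda].
\end{equation}
The last sum runs over the multisets $\Lambda$ with entries $l\ge4$ and $\sum_{l\in\Lambda}(l-3)=2j$. The factor $\omega_\Lambda$ is $\prod_{l\in\Lambda}(-\eta_{l-3}/l)$ divided by the factorials of the multiplicities.

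\subsection{The table}
Each line below is an instance of \eqref{eq:rec}. It is evaluated from the preceding lines by \eqref{eq:rules}. Exponents inside a bracket denote repeated entries.

{\footnotesize
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
[\Lambda]&\text{recursion}&\text{coefficients}&\omega_\Lambda\\\hline
j=1&&(t^2D,\ D^2)&\\\hline
{[5]}&t[3]+D^2&(1,1)&-\eta_2/5\\
{[4^2]}&4(t[3]+[5])&(8,4)&\eta_1^2/32\\\hline
j=2&&(t^3D,\ tD^2,\ D)&\\\hline
{[7]}&t[5]+2[1,3]+[2,2]+2D[3]&(1,3,4)&-\eta_4/7\\
{[6,4]}&6(t[5]+[7])&(12,24,24)&\eta_3\eta_1/24\\
{[5^2]}&t[3,5]+5[7]+[1^2,5]+2D[1,5]&(12,24,22)&\eta_2^2/50\\
{[5,4^2]}&5(t[4^2]+[6,4])+4(t[3,5]+[5^2])&(176,256,208)&-\eta_2\eta_1^2/160\\
{[4^4]}&12(t[3,4^2]+[5,4^2])&(3072,3456,2496)&\eta_1^4/6144\\\hline
j=3&&(t^4D,\ t^2D^2,\ D^3,\ tD)&\\\hline
{[9]}&t[7]+2[1,5]+2[2,4]+[3,3]+2D[5]+[3]^2&(1,6,2,20)&-\eta_6/9\\
{[8,4]}&8(t[7]+[9])&(16,72,16,192)&\eta_5\eta_1/32\\
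{[7,5]}&t[3,7]+7[9]+[1^2,7]+2D[1,7]&(17,72,20,174)&\eta_4\eta_2/35\\
{[6^2]}&t[6,4]+6[9]+2[1,2,6]+2D[2,6]&(18,72,24,168)&\eta_3^2/72\\
{[7,4^2]}&7(t[6,4]+[8,4])+4(t[3,7]+[7,5])&(304,1056,192,2320)&-\eta_4\eta_1^2/224\\
{[6,5,4]}&6(t[5^2]+[7,5])+5(t[6,4]+[6^2])&(324,1056,240,2136)&-\eta_3\eta_2\eta_1/120\\
{[5^3]}&t[3,5^2]+10[7,5]+[1^2,5^2]+2D[1,5^2]+2[1,5]^2&(326,1064,248,2032)&-\eta_2^3/750\\
{[6,4^3]}&6(t[5,4^2]+[7,4^2])+8(t[3,6,4]+[6,5,4])&(6720,18432,3072,34176)&\eta_3\eta_1^3/2304\\
{[5^2,4^2]}&10(t[5,4^2]+[6,5,4])+4(t[3,5^2]+[5^3])&(6928,18432,3392,32448)&\eta_2^2\eta_1^2/1600\\
{[5,4^4]}&5(t[4^4]+[6,4^3])+12(t[3,5,4^2]+[5^2,4^2])&384\,(432,973,146,1576)&-\eta_2\eta_1^4/30720\\
{[4^6]}&20(t[3,4^4]+[5,4^4])&15360\,(292,563,73,840)&\eta_1^6/2949120
\end{array}
\]}

From $\eta_0=1$, $\eta_1=2\gamma$, $\eta_{l+1}=2\gamma\eta_l+\tau\eta_{l-1}$ and $\gamma^2=1-\tau$ we get
\begin{gather*}
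\eta_2=4-3\tau,\qquad \eta_3=2\gamma(4-2\tau),\qquad \eta_4=16-20\tau+5\tau^2,\\
\eta_5=2\gamma(16-16\tau+3\tau^2),\qquad \eta_6=64-112\tau+56\tau^2-7\tau^3.
\end{gather*}
Summing the three blocks of the table with the factors $\omega_\Lambda$ gives
\begin{align*}
G_1&=-\tfrac{4-3\tau}5\,(t^2D+D^2)+\tfrac{1-\tau}8\,(8t^2D+4D^2)=\tfrac{1-2\tau}5\,t^2D+\tfrac{\tau-3}{10}\,D^2,\\[1mm]
G_2&=\tfrac{43\tau^2-18\tau-8}{175}\,t^3D-\tfrac{4\tau^2+26\tau-39}{175}\,tD^2+\tfrac{\tau^2+94\tau-141}{350}\,D,\\[1mm]
G_3&=-\tfrac{1384\tau^3-551\tau^2-212\tau-148}{7875}\,t^4D+\tfrac{33\tau^3+88\tau^2+256\tau-451}{2625}\,t^2D^2\\
&\qquad+\tfrac{13\tau^3+133\tau^2-1649\tau+1649}{7875}\,D^3-\tfrac{2(4\tau^3-161\tau^2+1108\tau-1108)}{7875}\,tD.
\end{align*}
By \eqref{eq:exp}, the polynomials $c_{1k}$, $c_{2k}$ and $c_{3k}$ are the coefficients of $D^k$ in
\[
G_1,\qquad G_2+\tfrac12G_1^2,\qquad G_3+G_1G_2+\tfrac16G_1^3,
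\]
respectively. Multiplying out gives \eqref{eq:explicit}, in agreement with \cite[Theorems~2.1 and~3.1]{B1}.

\end{document}
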